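\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathfrak A}
\newcommand{\D}{\mathfrak D}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Hereditary reflexivity for type 1 subdiagonal algebras]{A short proof of hereditary reflexivity for type 1 subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a type 1 subdiagonal algebra in a $\sigma$-finite von Neumann algebra. We give a short proof of G.~Ji's theorem that the right analytic Toeplitz algebra on $H^p$ is hereditarily reflexive. It rests on two facts: finitely many elements of $H^p$ have a common right factor, and an operator preserving all right invariant subspaces commutes with left multiplications. The proof works for every multiplicity and for $1\le p<\infty$. An example shows that the type 1 condition has to be understood on both sides.\\
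{\bf keywords} subdiagonal algebra, non-commutative Hardy space, common factor, hereditary reflexivity
\end{abstract}
\maketitle

\section{Introduction}

Sarason \cite{sara} showed that every weakly closed unital algebra of analytic Toeplitz operators on $H^2(\mathbb T)$ is determined by its invariant subspaces. Peligrad carried this over to analytic crossed products of finite von Neumann algebras \cite{pel} and later, for $p=2$, to certain actions of compact abelian groups \cite{pel2}. Among Arveson's subdiagonal algebras \cite{arv}, Ji \cite{ji} singled out those of type 1. His main theorem \cite[Theorem 4.3]{ji} states that their right analytic Toeplitz algebras on $H^p$ are hereditarily reflexive when the multiplicity is 1 and $1<p<\infty$. Our purpose is to give a simpler proof. We begin with the notation.

Let $\M$ be a $\sigma$-finite von Neumann algebra with a faithful normal conditional expectation $\Phi$ onto a von Neumann subalgebra $\D$. A $\sigma$-weakly closed subalgebra $\A$ is subdiagonal if $\A\cap\A^*=\D$, the restriction of $\Phi$ to $\A$ is multiplicative, and $\A+\A^*$ is $\sigma$-weakly dense in $\M$. Throughout, $\A$ is maximal with these properties, and $\A_0=\A\cap\ker\Phi$.

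We write $L^p$ for the Haagerup space $L^p(\M)$ (see \cite{ter}), $p'$ for the exponent conjugate to $p$, and $[S]_p$ for the closed linear span of $S$ in $L^p$. Fix a faithful normal $\Phi$-invariant state, with density $h_0\in L^1(\D)\subseteq L^1$. For $1\le p<\infty$ the spaces
$$H^p=[h_0^{\theta/p}\A h_0^{(1-\theta)/p}]_p,\qquad H_0^p=[h_0^{\theta/p}\A_0h_0^{(1-\theta)/p}]_p$$
do not depend on $\theta\in[0,1]$ (\cite[Proposition 2.1]{ji14}). We set $H^\infty=\A$ and $H_0^\infty=\A_0$. Placing the powers of $h_0$ on the outside, one sees that
\begin{equation}\label{prod}
[H^rH^s]_t=H^t,\qquad [H^rH_0^s]_t=[H_0^rH^s]_t=H_0^t
\end{equation}
whenever $\frac1t=\frac1r+\frac1s\le1$. We use the following standard facts, which hold for every maximal subdiagonal algebra.

\begin{itemize}
\item[(a)] If $x,y\in L^p$ and $x^*x\le y^*y$, then $x=By$ for a contraction $B\in\M$ (\cite[(1.1)]{js}).
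\item[(b)] For $2\le p\le\infty$ we have $H^p=\{x\in L^p:\tr(xH_0^{p'})=0\}$ (see \cite[Theorem 3.3]{ji14}, and \cite[Theorem 2.2]{jis} for $p=\infty$). In particular, if $X\in\M$ and $Xh_0^{1/p}$ lies in $H^p$ (resp.\ $H_0^p$) for some $1\le p<\infty$, then $X$ lies in $\A$ (resp.\ $\A_0$).
\item[(c)] A positive $f\in L^1$ with $\tr(f\A_0)=0$ belongs to $L^1(\D)$ (\cite[Section 3]{lab}).
\end{itemize}

The proof in \cite{ji} first finds generators of $\A$, using the modular group and Xu's maximality theorem. It then identifies the commutant of the left Toeplitz algebra, using the universal factorization property and the Junge--Sherman commutant theorem. Reflexivity follows after an analytic continuation of the modular group, and heredity follows from a factorization theorem and a criterion of Peligrad. Of these steps we keep only a factorization theorem, which we prove directly. No result of \cite{ji} is used.

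Section 2 makes the hypothesis precise. Section 3 produces common right factors in $H^p$. In Section 4 we combine these with a commutator argument to prove the theorem, for any multiplicity and also for $p=1$.

\section{Invariant subspaces of a type 1 subdiagonal algebra}

A closed subspace $K\subseteq L^p$ is right invariant if $K\A\subseteq K$. When $p=2$, put $W=K\ominus[K\A_0]_2$. Then $K$ is of type 1 if $K=[W\A]_2$, and of type 2 if $K=[K\A_0]_2$. The left-handed notions are symmetric. By the Beurling theorem of Blecher and Labuschagne (\cite{bl}, \cite[Section 2]{lab}), $K$ is the orthogonal sum of right invariant subspaces of types 1 and 2. Moreover, one of type 1 has the form $\bigoplus_iU_iH^2$, where the $U_i\in\M$ are partial isometries with $U_i^*U_i\in\D$ and $U_i^*U_j=0$ for $i\ne j$.

\medskip
{\bf Definition 2.1.} The algebra $\A$ is of type 1 if all right invariant and all left invariant subspaces of $H^2$ are of type 1. Equivalently, $H^2$ contains no nonzero subspace of type 2 on either side.
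\medskip

This is equivalent to
\begin{equation}\label{pure}
\bigcap_{n\ge1}[H^2\A_0^n]_2=\{0\}.
\end{equation}
Indeed, $[H^2\A_0^n]_2=[\A_0^nH^2]_2$ by \eqref{prod}, so the intersection contains every type 2 subspace of $H^2$, left or right. The converse is the case $p=2$ of Lemma 4.1 below.

Condition \eqref{pure} is the one on which the arguments of \cite{ji} are built. The formal definition there mentions only right invariant subspaces, and \cite[Proposition 2.1]{ji} and the remark after it assert that it is equivalent to \eqref{pure} and to the left-handed condition. Example 2.2 shows that this equivalence fails, and that the reflexivity theorem itself is false under the right-handed condition alone.

If $\A$ is of type 1, we may write $H_0^2=\bigoplus_iU_iH^2$ as above. The multiplicity of $\A$ is the least possible number of summands. Since $U_iH^2\subseteq H_0^2$ and $U_i^*H_0^2\subseteq H^2$, fact (b) gives
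\begin{equation}\label{shift}
U_i\in\A_0,\qquad U_i^*\A_0\subseteq\A.
\end{equation}
Left multiplication by the projection $\sum_iU_iU_i^*$ fixes each element of $H_0^2$, hence each element of $\A_0$. Thus, for $1\le p<\infty$, we have the norm convergent expansion
\begin{equation}\label{expand}
y=\sum_iU_iU_i^*y,\qquad y\in H_0^p.
\end{equation}

{\bf Example 2.2.} In $\M=M_2(L^\infty(\mathbb T))$, with matrix units $e_{ij}$ and normalized Lebesgue measure $m$, let
$$\A=\begin{pmatrix}H^\infty(\mathbb T)&L^\infty(\mathbb T)\\0&L^\infty(\mathbb T)\end{pmatrix},\qquad
\Phi(x)=\begin{pmatrix}\int x_{11}\,dm&0\\0&x_{22}\end{pmatrix}.$$
This algebra is subdiagonal, and it is maximal by \cite{exe} because $\Phi$ preserves the usual finite trace. We have $H_0^2=UH^2$ with $U=ze_{11}$.

Let $K=[K\A_0]_2\subseteq H^2$. As $\A_0e_{11}=zH^\infty(\mathbb T)e_{11}$, induction gives $Ke_{11}\subseteq z^nH^2(\mathbb T)e_{11}$ for all $n$. So $Ke_{11}=\{0\}$, and $K=[Ke_{11}\A_0]_2=\{0\}$. Hence every right invariant subspace of $H^2$ is of type 1. However, $L^2(\mathbb T)e_{12}$ is left invariant of type 2.

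Define $Tx=(\int x_{11}\,dm)e_{12}$ on $H^p$. If $x_{11}\ne0$, then $x_{11}$ is nonzero almost everywhere, so $[x\A]_p\supseteq L^p(\mathbb T)e_{12}$. Thus $Tx\in[x\A]_p$ for every $x$. But $T$ is not a right multiplication, since $T(I)=e_{12}$ and $T(ze_{11})=0$.
\medskip

From now on $\A$ is of type 1 in the sense of Definition 2.1.

\section{Common factors for type 1 subdiagonal algebras}

Factorizations like those of this section are stated in \cite[Theorem 3.5]{ji} and \cite[Theorem 2.3]{zj}. We use the classical projection argument of Helson and Lowdenslager \cite{hl}, as is done in \cite{arv,ji}. It is preceded by the series device from the BT theorem of Murray and von Neumann \cite{mvn}.

\medskip
{\bf Lemma 3.1.} Let $2\le r<\infty$ and $\frac1r+\frac1s=\frac12$. If $x\in L^r$ and $\|x\|_r<1$, then $x=B\xi$, where $B\in\M$ is a contraction, $\xi\in H^r$, $\|\xi\|_r\le1$ and $[\xi H^s]_2=H^2$.

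\begin{proof}
Since $\M h_0^{1/r}$ is dense in $L^r$, we can write $x=\sum_{j\ge1}t_jx_j$ with $x_j=X_jh_0^{1/r}$, $X_j\in\M$, $\|x_j\|_r\le1$, $t_j\ge0$ and $\sum_{j\ge1}t_j<1$. Put $X_0=I$, $x_0=h_0^{1/r}$, $t_0=1-\sum_{j\ge1}t_j$ and
$$k=\Big(\sum_{j\ge0}t_jx_j^*x_j\Big)^{1/2}.$$
Then $\|k\|_r\le1$ by the triangle inequality in $L^{r/2}$, and $x^*x\le k^2$ by the Cauchy--Schwarz inequality. Also $t_0h_0^{2/r}\le k^2$, so $k$ has support $I$. By (a), $x=B_0k$ and $h_0^{1/r}=Ck$ with $B_0,C\in\M$ and $\|B_0\|\le1$. As $x_j=X_jCk$, the map $\eta\mapsto(t_j^{1/2}X_jC\eta)_{j\ge0}$ is isometric from the dense subspace $kL^s$ of $L^2$ into $\ell^2(L^2)$. Its coordinates are continuous, so its isometric extension to $L^2$ is given by the same formula. Hence $C$ is injective on $L^2$.

Put $v=kh_0^{1/s}$, so that $Cv=h_0^{1/2}$. Let $w\in[v\A]_2$ be the component of $v$ orthogonal to $[v\A_0]_2$. Then $w\perp w\A_0$, so $|w|\in L^2(\D)$ by (c). If $E\in\D$ is a projection with $wE=0$, then
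$$h_0^{1/2}E=C(v-w)E\in L^2(\D)\cap H_0^2=\{0\}.$$
Thus $|w|$ has support $I$. Consequently $w=V|w|$ with $V^*V=I$, and $|w|$ is cyclic for both actions of $\D$ on $L^2(\D)$. It follows that $[|w|\A]_2=H^2$ and $[\A_0|w|]_2=H_0^2$. For $A\in\A_0$ we have $\tr(V^*vA|w|)=\langle vA,w\rangle=0$, so $V^*v\in H^2$ by (b). Since $[V^*v\A]_2$ contains $V^*w=|w|$, it equals $H^2$.

Let $u=(I-VV^*)v$. As $VV^*v\in VH^2=[w\A]_2$, we have $u\in[v\A]_2$, and so $Cu\in H^2$. On the other hand,
$$u=(I-VV^*)(v-w)\in[u\A_0]_2.$$
Hence $[Cu\A]_2$ is a type 2 subspace of $H^2$. Therefore $Cu=0$ and $u=0$, that is, $k=VV^*k$.

Take $\xi=V^*k$ and $B=B_0V$. Then $x=B\xi$, $\|\xi\|_r\le1$ and $[\xi H^s]_2=[V^*v\A]_2=H^2$. Finally, $\xi$ annihilates $[H^sH_0^2]_{r'}=H_0^{r'}$, so $\xi\in H^r$ by (b).
\end{proof}

The series is what makes $C$ injective. The choice $k^2=x^*x+\varepsilon^2h_0^{2/r}$ made in \cite{ji,zj} does not ensure this. For example, let $\M=\mathcal B(\ell^2)$ and $r=2$, and let $x\notin\M h_0^{1/2}$ have rank one. With that choice $B_0$ has rank one and norm one, so $\varepsilon^2C^*C=I-B_0^*B_0$ has a kernel.

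To reach all exponents we apply the lemma twice, following \cite{zj}.

\medskip
{\bf Theorem 3.2.} Let $1\le p<\infty$.

$(1)$ If $x\in L^p$ and $\|x\|_p<1$, then $x=B\xi$ for a contraction $B\in\M$ and some $\xi\in H^p$ with $\|\xi\|_p\le1$. Moreover, $\xi$ can be chosen so that every $X\in\M$ with $X\xi\in H^p$ (resp.\ $H_0^p$) lies in $\A$ (resp.\ $\A_0$).

$(2)$ Every finite subset of $H^p$ is contained in $\A\xi$ for some $\xi\in H^p$.

\begin{proof}
$(1)$ By polar decomposition, $x=y_1y_2$ with $\|y_i\|_{2p}<1$. Lemma 3.1, with $r=2p$ and $s=2p'$, gives first $y_2=B_2\xi_2$ and then $y_1B_2=B\xi_1$. Thus $x=B\xi$ with $\xi=\xi_1\xi_2$. By \eqref{prod},
$$[\xi H^{p'}]_1=[\xi_1\xi_2H^sH^s]_1=[\xi_1H^2H^s]_1=[\xi_1H^sH^2]_1=H^1.$$
So if $X\xi$ lies in $H^p$ (resp.\ $H_0^p$), then $Xh_0$ lies in $H^1$ (resp.\ $H_0^1$), and (b) applies.

$(2)$ Given $x_1,\dots,x_n\in H^p$, apply $(1)$ to a small positive multiple of $(\sum_jx_j^*x_j)^{1/2}$. By (a) each $x_j$ lies in $\M\xi$, and hence in $\A\xi$.
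\end{proof}

\section{Hereditary reflexivity for type 1 subdiagonal algebras}

Fix $1\le p<\infty$. For $A\in\A$ and $x\in H^p$, write $L_Ax=Ax$ and $R_Ax=xA$. The right analytic Toeplitz algebra is $\mathcal R^p=\{R_A:A\in\A\}$. A linear subspace $\mathcal S\subseteq\mathcal B(H^p)$ is reflexive if it contains every $T\in\mathcal B(H^p)$ such that $Tx\in[\mathcal Sx]_p$ for all $x$. It is hereditarily reflexive if, in addition, all its subspaces that are closed in the weak operator topology are reflexive.

Put $N_0=H^p$ and $N_{n+1}=[\A_0N_n]_p$. These subspaces are both left and right invariant.

\medskip
{\bf Lemma 4.1.} The intersection $N=\bigcap_nN_n$ is $\{0\}$.

\begin{proof}
By \eqref{shift}, $U_i^*N_{n+1}\subseteq N_n$, so $U_i^*N\subseteq N$. Let $x\in N$ with $\|x\|_p<1$, and write $x=B\xi$ as in Theorem 3.2(1). The space $J=\{X\in\M:X\xi\in N\}$ contains $B$ and lies in $\A_0$. It is stable under left multiplication by $\A$ and by each $U_i^*$. By \eqref{expand}, the left invariant subspace $K=[Jh_0^{1/2}]_2\subseteq H_0^2$ therefore satisfies $K=[\A_0K]_2$. Hence $K=\{0\}$ and $B=0$.
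\end{proof}

The middle step of the next proof is a dual form of Sarason's eigenvector argument \cite{sara}, as adapted in \cite{ji}. We use ranges of left multiplications instead of eigenspaces of adjoints. Their right invariance is automatic, which removes the need for modular theory.

\medskip
{\bf Proposition 4.2.} If $T\in\mathcal B(H^p)$ maps every right invariant subspace of $H^p$ into itself, then $TL_A=L_AT$ for all $A\in\A$.

\begin{proof}
Put $\delta(A)=TL_A-L_AT$. Since $[AH^p]_p$ is right invariant,
\begin{equation}\label{range}
\delta(A)H^p\subseteq[AH^p]_p,\qquad A\in\A.
\end{equation}
For a projection $E\in\D$, the range of $\delta(E)=-\delta(I-E)$ thus lies in $EH^p\cap(I-E)H^p=\{0\}$. By the spectral theorem, $\delta$ vanishes on $\D$.

Let $U$ be one of the $U_i$, and let $y$ be in the range of $\delta(U)$. The space $UH^p$ is closed, because $U$ is isometric on the closed space $U^*UH^p$. For $|\lambda|<1$ the operator $I-\lambda U^*$ is invertible in $\M$, and $\delta(U)=\delta(U-\lambda U^*U)$. So \eqref{range} gives $y\in(I-\lambda U^*)UH^p$, that is,
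$$\sum_{n\ge0}\lambda^nU^{*n}y\in UH^p,\qquad|\lambda|<1.$$
Each coefficient $y_n=U^{*n}y$ therefore lies in $UH^p$, whence $y_n=UU^*y_n=Uy_{n+1}$. Thus $y=U^ny_n\in N_n$ for all $n$. By Lemma 4.1, $\delta(U)=0$.

Now let $A\in\A$, and put $A_i=U_i^*(A-\Phi(A))\in\A$. Since $\delta(\Phi(A))=0$ and $\delta(U_i)=0$, the expansion \eqref{expand} gives
$$\delta(A)x=\sum_i\delta(U_iA_i)x=\sum_iU_i\,\delta(A_i)x,\qquad x\in H^p.$$
Hence if $N_n$ contains the ranges of all operators in $\delta(\A)$, so does $N_{n+1}$. By induction and Lemma 4.1, $\delta=0$.
\end{proof}

{\bf Theorem 4.3.} Let $\A$ be a type 1 subdiagonal algebra of any multiplicity, and let $1\le p<\infty$. Then $\mathcal R^p$ is hereditarily reflexive.

\begin{proof}
Let $\mathcal S\subseteq\mathcal R^p$ be a linear subspace, and let $T\in\mathcal B(H^p)$ satisfy $Tx\in[\mathcal Sx]_p$ for all $x$. Then Proposition 4.2 applies to $T$. Given $x_1,\dots,x_n\in H^p$, write $x_j=A_j\xi$ with $A_j\in\A$ and $\xi\in H^p$, by Theorem 3.2(2). Choose $S_m\in\mathcal S$ with $S_m\xi\to T\xi$. Then
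$$S_mx_j=A_j(S_m\xi)\longrightarrow A_j(T\xi)=Tx_j,\qquad 1\le j\le n.$$
So $T$ is in the strong closure of $\mathcal S$. Thus every strongly closed subspace of $\mathcal R^p$ is reflexive, and in particular every weakly closed one is.

It remains to see that $\mathcal R^p$ is itself strongly closed. Let a net $R_{A_\alpha}$ converge strongly to $T\in\mathcal B(H^p)$. By polar decomposition and Theorem 3.2(1), every $f\in L^1$ with $\|f\|_1<1$ is a product $y\xi$, with $y$ and $\xi$ in the closed unit balls of $L^{p'}$ and $H^p$. Hence $\tr(fA_\alpha)$ converges to $\tr(y\,T\xi)$, which has modulus at most $\|T\|$. Since $\M$ is the dual of $L^1$, the net $A_\alpha$ converges $\sigma$-weakly to some $A\in\M$, and $A\in\A$ because $\A$ is $\sigma$-weakly closed. For $x\in H^p$ and $y\in L^{p'}$ we obtain
$$\tr(y\,Tx)=\lim_\alpha\tr(yxA_\alpha)=\tr(yxA).$$
Therefore $T=R_A$.
\end{proof}

Since $\A^*$ is also of type 1, taking adjoints gives the left-handed version.

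\medskip
{\bf Corollary 4.4.} The left analytic Toeplitz algebra $\{L_A:A\in\A\}$ on $H^p$ is hereditarily reflexive for $1\le p<\infty$.

\end{document}
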